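\documentclass[12pt]{amsart}
\usepackage[scale=0.80,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Eg}[Th]{Example}
\numberwithin{equation}{section}

\newcommand{\calO}{\mathcal O}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\bd}{\mathbf d}

\begin{document}

\title{A Short Proof of the Storm Diagram Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fan, Guo, Li and Xiong showed that storm diagrams compute the product of a Schubert class with the modified $\lambda_y$-class of a tautological bundle in the equivariant quantum $K$-theory of $GL_n(\mathbb C)/B$. We give a short proof of their theorem. The weight of a storm diagram is written as a trace on an exterior algebra, and three commutation rules replace their analysis of $57$ cases. A birational map between Gromov--Witten varieties replaces the theory of semi-infinite flag manifolds. No Chevalley or Pieri rule is assumed.
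\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Let $G/B$ be the variety of complete flags in $\mathbb C^n$, where $G=GL_n(\mathbb C)$ and $B$ is the upper triangular subgroup, and let $T$ be the diagonal torus. The equivariant quantum $K$-theory ring $QK_T(G/B)$ of Givental and Lee \cite{Giv,Lee} has a basis of Schubert classes $\calO_u$, $u\in S_n$. Few products are known explicitly in this basis. After the Chevalley formula \cite{LNS}, the next case is the product with
\[
\lambda_y(\mathcal V_k)=\sum_{j=0}^k(-1)^j(1+y)^{k-j}[\Lambda^j\mathcal V_k],
\]
where $\mathcal V_k$ is the tautological subbundle of rank $k$.

Fan, Guo, Li and Xiong \cite{FGLX} proved that each Schubert coefficient of $\calO_u\star\lambda_y(\mathcal V_k)$ is the weight of one picture on a cylinder, and they deduced positive Pieri rules. Their proof has two heavy parts. One is an affine Demazure operator, obtained from Kato's work on semi-infinite flag manifolds \cite{Kato}. The other is an identity for two adjacent intervals, which is verified in $57$ cases \cite[Appendix A]{FGLX}. Related Pieri rules, indexed by chains in the quantum Bruhat graph, are due to Naito, Nguyen and Sagaki \cite{NNS} and to Samuel \cite{Sam}. Both of these proofs take the non-equivariant quantum Pieri rule of Naito and Sagaki \cite{NS} as an input, and the first also uses the semi-infinite Chevalley formula.

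In this paper we prove the formula of \cite{FGLX} without any of these ingredients. We rely only on the standard facts listed in Section \ref{sec:prelim}.

\subsection{Storm diagram model and main result}
Fix $k\in[n]=\{1,\dots,n\}$, and let $u,w\in S_n$. Cut a cylinder into $n$ intervals, indexed modulo $n$, and let wall $j$ separate interval $j$ from interval $j+1$. The \emph{storm diagram} $\mathcal D_k(u,w)$ has one path for each label $p\in[n]$, going from interval $u(p)$ to interval $w(p)$. It runs to the right at height $p$ if $p\le k$, and to the left at depth $n+1-p$ if $p>k$. Every path makes less than a full turn, so it crosses no wall if $u(p)=w(p)$.

Let $E_j$ be the set of labels whose paths cross wall $j$, so that $E_0=E_n$. A set $E\subseteq[n]$ is \emph{balanced} if $|E\cap[k]|=|E\setminus[k]|$. The diagram is balanced if all the $E_j$ are. We write
\[
p\prec a\quad\Longleftrightarrow\quad p<a\le k\ \text{ or }\ k<a<p,
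\]
which says that path $p$ runs between path $a$ and the horizontal circle. Put $E_{\prec a}=\{p\in E:p\prec a\}$. The weight $\wt_j$ of interval $j$ is given by Table \ref{tab:weights}, and it is zero if no row applies. This is \cite[Table 1]{FGLX} at $\beta=-1$, with its seven cases grouped into four rows.

\begin{table}[ht]
\centering
\caption{Local weights. Here $a=u^{-1}(j)$, $c=w^{-1}(j)$, $E=E_{j-1}$ and $m=|E_{\prec c}|$.}
\label{tab:weights}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|}
\hline
Labels & Left wall & $\wt_j$ & Cases in \cite{FGLX}\\ \hline
$a=c\le k$ & $E_{\prec a}=\varnothing$ & $y+t_j$ & 1\\ \hline
$a\le k$, \ $a<c$ & $E_{\prec a}=\varnothing$ & $(-1)^m(1-t_j)$ & 2, 7\\ \hline
$c<a\le k$ & $E_{\prec a}=\{c\}$ & $1+y$ & 3\\ \hline
$k<a$, \ $c\le a$ & $E_{\prec a}=\varnothing$ & $(-1)^m$ & 4, 5, 6\\ \hline
\end{tabular}
\end{table}

In the table $t_j=1-e^{\epsilon_j}$, where $\epsilon_j$ is the $j$-th coordinate character of $T$. Let $q_1,\dots,q_{n-1}$ be the Novikov variables, and put
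\[
Q_p=q_pq_{p+1}\cdots q_{n-1}\quad(Q_n=1),\qquad
q_E=\prod_{p\in E,\ p\le k}Q_p\prod_{p\in E,\ p>k}Q_p^{-1}.
\]
For balanced $E$, the monomial $q_E$ has no negative exponents. The \emph{total weight} of $\mathcal D_k(u,w)$ is
\[
F^q_{u,w}=q_{E_n}\prod_{j=1}^n\wt_j
\]
if the diagram is balanced, and $F^q_{u,w}=0$ otherwise. The monomial $q_{E_n}$ is called $q_{IJ}$ in \cite{FGLX}.

\begin{Th}[{\cite[Theorem 1.1]{FGLX}}]\label{thm:main}
For every $k\in[n]$ and $u\in S_n$,
\[
\calO_u\star\lambda_y(\mathcal V_k)=\sum_{w\in S_n}F^q_{u,w}\,\calO_w\qquad\text{in }QK_T(G/B)[y].
\]
\end{Th}

We show that the two sides behave in the same way under the left Demazure operators and under rotation of the cylinder. These operations lead from $u=\id$ to every permutation, and the case $u=\id$ reduces to a comparison at one fixed point.

\begin{Eg}
Let $n=3$, $k=2$, $u=[2,3,1]$ and $w=[3,1,2]$. Then $E_1=\varnothing$, $E_2=\{1,3\}$ and $E_3=\{2,3\}$. The three intervals have weights $1$, $1-t_2$ and $1+y$. Thus $F^q_{u,w}=q_2(1-t_2)(1+y)$.
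\end{Eg}

\subsection{Relation to earlier work}
The plan of comparing Demazure recursions through a two-interval identity is that of \cite{FGLX}. Our Proposition \ref{prop:four} is an operator version of their Proposition 4.2. We also use, and reprove, two of their observations: a diagram of nonzero weight has an empty wall, and the weights are compatible with rotation \cite[Lemma 4.6 and Section 5.2]{FGLX}. Our final connectivity argument is a type $A$ counterpart of \cite[Lemma 6.12]{LNSSS}. Fermions and transfer matrices are familiar in the quantum Schubert calculus of Grassmannians \cite{KS,GK,GKM,KV}, where the Yang--Baxter equation plays the role of the two-interval identity.

The rotation symmetry of the quantum product is the Seidel product formula. Ikeda, Kouno and Naito \cite{IKN} proved it in all types from Kato's theorem, and \cite{FGLX} derives it from Theorem \ref{thm:main}. We prove it directly. The idea of multiplying a curve by a loop in $G$ comes from Belkale's proof in quantum cohomology \cite{Bel}; see also \cite{AW,Pos} for the symmetry and \cite{CL} for a related construction in $K$-theory. Buch, Chaput and Perrin \cite[Section 8]{BCP} proposed approaching the $K$-theoretic formula through Gromov--Witten varieties.

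Two things appear to be new. The first is the formula \eqref{eq:L} for the local weights, with the resulting proof of the two-interval identity. The second is the remark that Belkale's map carries over to quantum $K$-theory, because the varieties involved have rational singularities.

\subsection*{Organization of the paper}
Section \ref{sec:prelim} states the facts that we quote. Section \ref{sec:rec} gives two recursions for the quantum product. Section \ref{sec:proof} proves the same recursions for storm diagrams and deduces Theorem \ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{The left Weyl group action}
Put $z=1+y$ and $\tau_j=1-t_j$, so that $K_T(\pt)=\mathbb Z[\tau_1^{\pm1},\dots,\tau_n^{\pm1}]$. We identify $w\in S_n$ with the matrix $e_j\mapsto e_{w(j)}$, and we write $w_0$ for the longest permutation. Let $B^-$ be the lower triangular subgroup, and set
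\[
Y(w)=\overline{B^-wB/B},\qquad X(w)=\overline{BwB/B},\qquad \calO_w=[\calO_{Y(w)}].
\]
A class $\gamma\in K_T(G/B)$ is determined by its restrictions $\gamma|_w$ to the fixed points \cite{KK}. We have $\calO_w|_{\id}=\delta_{w,\id}$ and $\lambda_y(\mathcal V_k)|_{\id}=\prod_{j\le k}(y+t_j)$.

Translation by $w$ induces a ring automorphism $w^L$ of $K_T(G/B)$; see \cite{MNS}. It acts on scalars by $w(\tau_j)=\tau_{w(j)}$, sends $[\calO_Z]$ to $[\calO_{wZ}]$, fixes the classes of $G$-equivariant bundles, and satisfies $(w^L\gamma)|_w=w(\gamma|_{\id})$. For $1\le i<n$ put
\[
\partial_i\gamma=\frac{\gamma-s_i^L\gamma}{\tau_i-\tau_{i+1}},\qquad D_i\gamma=\partial_i(\tau_i\gamma).
\]
Every class in the image or the kernel of $\partial_i$ is fixed by $s_i^L$. The operator $D_i$ is the left Demazure operator. By \cite[Remark 5.6]{MNS},
\begin{equation}\label{eq:demazure}
D_i\calO_{s_iw}=D_i\calO_w=\calO_w\qquad\text{if }s_iw>w.
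\end{equation}
Recall that $s_iw>w$ means $w^{-1}(i)<w^{-1}(i+1)$. All these operators are extended linearly in $y$ and the $q_r$.

\subsection{Gromov--Witten varieties and the quantum product}
The degree of a curve $f$ in $G/B$ is the vector $\bd\in\mathbb Z^{n-1}$ with $d_r=-\deg f^*\mathcal V_r$. Let $M_\bd=\overline M_{0,3}(G/B,\bd)$ be the Kontsevich space, which is empty if some $d_r<0$. Define a bilinear operation on $K_T(G/B)[[q_1,\dots,q_{n-1}]]$ by
\[
\gamma\odot\gamma'=\sum_\bd q^\bd\,(\ev_3)_*(\ev_1^*\gamma\cdot\ev_2^*\gamma').
\]
The map $\gamma\mapsto\gamma\odot1$ is the identity modulo the $q_r$, hence invertible. The quantum product is defined by
\begin{equation}\label{eq:star}
(\gamma\star\gamma')\odot1=\gamma\odot\gamma';
\end{equation}
see \cite[Proposition 2.3]{BCMP18}. It is commutative and associative with unit $\calO_{\id}=1$ \cite{Giv,Lee}. Since the evaluation maps are $G$-equivariant, each $w^L$ respects $\odot$ and $\star$.

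For $u,v\in S_n$, let $M_\bd(u,v)=\ev_1^{-1}Y(u)\cap\ev_2^{-1}X(v)\subseteq M_\bd$. Placing the three marked points at $0,\infty,1$, we obtain an open subset
\[
M^\circ_\bd(u,v)=\{f:\mathbb P^1\to G/B\ \text{ of degree }\bd\ :\ f(0)\in B^-uB/B,\ \ f(\infty)\in BvB/B\}.
\]
We use the following standard facts.
\begin{enumerate}
\item[(M1)] $M_\bd(u,v)$ is empty, or irreducible with rational singularities \cite[Corollaries 3.1 and 3.3]{BCMP13}.
\item[(M2)] $M^\circ_\bd(u,v)$ is dense in $M_\bd(u,v)$.
\item[(M3)] $\calO_u\odot[\calO_{X(v)}]=\sum_\bd q^\bd(\ev_3)_*[\calO_{M_\bd(u,v)}]$; see \cite[Section 8]{BCP}.
\end{enumerate}
The last two are instances of Kleiman transversality, for dimensions \cite{Kle} and for Tor sheaves \cite{MS} respectively. It applies because $B^-B$ is dense in $G$, so that a general translate of $Y(u)\times X(v)$ by $G\times G$ is a translate by the diagonal $G$.

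\section{Recursions for the quantum product}\label{sec:rec}

\subsection{Demazure operators}
Since $s_i^L$ respects $\star$ and fixes $\lambda_y(\mathcal V_k)$, equation \eqref{eq:demazure} gives
\begin{equation}\label{eq:rec1}
D_i\bigl(\calO_{s_iu}\star\lambda_y(\mathcal V_k)\bigr)=\calO_u\star\lambda_y(\mathcal V_k)\qquad\text{if }s_iu>u.
\end{equation}
In the Schubert basis, $D_i$ acts as follows.

\begin{Lemma}\label{lem:coords}
Let $s_iw>w$ and $f,g\in K_T(\pt)[q,y]$. Then $D_i(f\calO_w+g\calO_{s_iw})=f'\calO_w+g'\calO_{s_iw}$, where
\[
g'=\tau_i\,\partial_ig,\qquad f'+g'=\partial_i\bigl(\tau_i(f+g)\bigr).
\]
\end{Lemma}

\begin{proof}
By \eqref{eq:demazure}, $\calO_w$ lies in the image of $\partial_i$ and $\omega=\tau_i(\calO_w-\calO_{s_iw})$ lies in its kernel. So both are fixed by $s_i^L$. Now apply $\partial_i$ to $\tau_i(f\calO_w+g\calO_{s_iw})=\tau_i(f+g)\calO_w-g\omega$.
\end{proof}

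\subsection{Rotation}
Let $\eta\in S_n$ be the cycle $j\mapsto j+1$ modulo $n$. Put $\xi=[\calO_{X(\eta^{-1}w_0)}]$, and define
\[
\mathcal S(\gamma)=\eta^L(\gamma\star\xi).
\]

\begin{Prop}[Seidel product formula]\label{prop:seidel}
For $u\in S_n$ we have $\mathcal S(\calO_u)=Q_{u^{-1}(n)}\calO_{\eta u}$.
\end{Prop}

\begin{proof}
Let $\zeta$ be the coordinate on $\mathbb P^1$, and put $\pi(\zeta)=\eta\cdot\operatorname{diag}(1,\dots,1,\zeta)$. For $f\in M_\bd^\circ(u,v)$, the map $\zeta\mapsto\pi(\zeta)f(\zeta)$ extends from $\mathbb C^\times$ to a map $\pi f:\mathbb P^1\to G/B$. We claim that
\begin{equation}\label{eq:shift}
\pi f\in M^\circ_{\bd'}(\eta u,\eta v),\qquad\text{where}\quad q^{\bd'}=q^\bd\,Q_{v^{-1}(n)}/Q_{u^{-1}(n)}.
\end{equation}

Near $0$, write $f=guB$ with $g(\zeta)\in G$ regular and $g(0)\in B^-$. Conjugation by $\pi$ multiplies the last row of $g$ by $\zeta$, divides the last column by $\zeta$, and moves both to the first position. Hence $g'=\pi g\pi^{-1}$ is again regular at $0$, with $g'(0)\in B^-$. Moreover
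\[
\pi gu=g'\,\eta u\,\operatorname{diag}(1,\dots,\zeta,\dots,1),
\]
with $\zeta$ in position $u^{-1}(n)$. Thus $(\pi f)(0)\in B^-\eta uB/B$. The same computation at $\infty$, with $B$ and $v$ in place of $B^-$ and $u$, gives $(\pi f)(\infty)\in B\eta vB/B$.

Over $\mathbb C^\times$, the matrix $\pi$ induces an isomorphism $f^*\det\mathcal V_r\to(\pi f)^*\det\mathcal V_r$. By the last display and its analogue at $\infty$, this map has a simple zero at $0$ if $u^{-1}(n)\le r$, a simple pole at $\infty$ if $v^{-1}(n)\le r$, and no other zeros or poles. Comparing degrees proves \eqref{eq:shift}.

The map $f\mapsto\pi f$ is a morphism on $M^\circ_\bd(u,v)$. Indeed, it applies $\pi$ or $\zeta^{-1}\pi$ to the $r$-th polynomial Pl\"ucker vector of $f$, and the choice depends only on $u$ and $r$. Since $\pi^n$ is a scalar matrix, $n$ successive maps of this kind compose to the identity. So each of them is an isomorphism. Therefore $f\mapsto\operatorname{diag}(1,\dots,1,\zeta)f$ is an isomorphism
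\[
M^\circ_\bd(u,v)\longrightarrow\eta^{-1}M^\circ_{\bd'}(\eta u,\eta v).
\]
It is $T$-equivariant and preserves $\ev_3(f)=f(1)$.

By (M2), the varieties $M_\bd(u,v)$ and $\eta^{-1}M_{\bd'}(\eta u,\eta v)$ are both empty, or else birational over $G/B$. In the second case, let $Z$ be a $T$-equivariant resolution of the closure of the graph. By (M1), $[\calO_Z]$ pushes forward to the class of the structure sheaf of either variety. In both cases we get
\[
\eta^L(\ev_3)_*[\calO_{M_\bd(u,v)}]=(\ev_3)_*[\calO_{M_{\bd'}(\eta u,\eta v)}].
\]
Now take $v=\eta^{-1}w_0$, so that $v^{-1}(n)=n$ and $X(\eta v)=G/B$. Multiply by $q^\bd$ and sum over $\bd\in\mathbb Z^{n-1}$. By (M3), this gives $\eta^L(\calO_u\odot\xi)=Q_{u^{-1}(n)}\calO_{\eta u}\odot1$. The proposition follows from \eqref{eq:star}.
\end{proof}

Since $\eta^L$ respects $\star$ and fixes $\lambda_y(\mathcal V_k)$, we obtain the second recursion:
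\begin{equation}\label{eq:rec2}
\mathcal S\bigl(\calO_u\star\lambda_y(\mathcal V_k)\bigr)=Q_{u^{-1}(n)}\,\calO_{\eta u}\star\lambda_y(\mathcal V_k).
\end{equation}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{A trace formula for the weights}
Consider the exterior algebra on $n$ generators, with its basis $|E\rangle$ indexed by the subsets $E\subseteq[n]$. The operators that insert or delete a label $p$ carry the usual sign $(-1)^{|\{e\in E\,:\,e<p\}|}$, and they give zero when the operation is impossible. For $p\le k$, let $\psi_p^*$ insert $p$ and let $\psi_p$ delete it. For $p>k$, let $\psi_p^*$ delete $p$ and let $\psi_p$ insert it. As we pass from the left wall of an interval to its right wall, $\psi_p^*$ records the start of path $p$ and $\psi_p$ records its end. These operators anticommute, except that $\psi_p^*\psi_p+\psi_p\psi_p^*=1$.

Let $P_a$ fix $|E\rangle$ if $E_{\prec a}=\varnothing$, and kill it otherwise. It commutes with $\psi_p$ and $\psi_p^*$ unless $p\prec a$. Put
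\[
\phi_a=\psi_a^*P_a=P_a\psi_a^*,\qquad H_{ac}=\phi_a\psi_c+\psi_c\phi_a.
\]
The definitions give
\begin{equation}\label{eq:basic}
H_{ac}=\delta_{ac}P_a\ \ (c\not\prec a),\qquad
\psi_c\phi_a=0\ \ (c<a\le k),\qquad
\phi_a\psi_c=0\ \ (k<a<c).
\end{equation}
All the local weights are matrix entries of the operator
\begin{equation}\label{eq:L}
L_{ac}(\tau)=
\begin{cases}
\tau\,\phi_a\psi_c+(z-\tau)H_{ac},&a\le k,\\
z\,\phi_a\psi_c,&a>k.
\end{cases}
\end{equation}

\begin{Prop}\label{prop:trace}
Let $a_j=u^{-1}(j)$ and $c_j=w^{-1}(j)$. Then
\begin{equation}\label{eq:trace}
z^{n-k}F^q_{u,w}=\sum_{E\text{ balanced}}q_E\,\langle E|\,L_{a_nc_n}(\tau_n)\cdots L_{a_1c_1}(\tau_1)\,|E\rangle.
\end{equation}
\end{Prop}

\begin{proof}
Each $L_{ac}$ sends a basis vector to a multiple of a basis vector and preserves $|E\cap[k]|-|E\setminus[k]|$. A nonzero term on the right therefore gives a sequence of balanced sets $E=E_0',E_1',\dots,E_n'=E$. One of them is empty. This is clear if $k=n$. If $k<n$, then $E'_{u(k+1)}$ is produced by $\phi_{k+1}$, so it has no label greater than $k$, and it is empty because it is balanced.

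A label $p$ with $u(p)=w(p)$ lies in all the $E'_j$ or in none of them, hence in none. Any other label is inserted once and deleted once, at the two ends of its path. Thus $E'_j=E_j$ for all $j$. In particular, both sides of \eqref{eq:trace} vanish unless the diagram is balanced.

Assume that it is balanced, and write $a=a_j$ and $c=c_j$. It remains to show that the entry $\langle E_j|L_{ac}(\tau_j)|E_{j-1}\rangle$ equals $\wt_j$ if $a\le k$, and $z\,\wt_j$ if $a>k$. If $a=c\le k$, then $\psi_a|E_{j-1}\rangle=0$. What is left is $(z-\tau_j)P_a=(y+t_j)P_a$, which gives the first row of Table \ref{tab:weights}.

In the remaining cases, \eqref{eq:basic} shows that $L_{ac}(\tau_j)$ is a multiple of $P_a\psi_a^*\psi_c$. The factor is $\tau_j$ if $a\le k$ and $a<c$, and it is $z$ otherwise. We have $\psi_a^*\psi_c|E_{j-1}\rangle=\pm|E_j\rangle$. This vector survives $P_a$ exactly when $(E_j)_{\prec a}=\varnothing$, that is, when one of the last three rows of the table applies. Then $\psi_a^*$ contributes no sign, because the number of labels in $E_j$ smaller than $a$ is $0$ if $a\le k$ and is the even number $|E_j|$ if $a>k$. Finally, $\psi_c$ contributes $(-1)^m$. For $c\le k$ this is the definition, and for $c>k$ it holds because $c\notin E_{j-1}$ and $|E_{j-1}|$ is even. Since $m=0$ in the third row, the entries agree with the table.
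\end{proof}

\subsection{A relation among four operators}
We need three commutation rules.

\begin{Lemma}\label{lem:rules}
The following hold.
\begin{enumerate}
\item[(i)] Let $a<b$. Then $\phi_b\phi_a=-\phi_a\phi_b$ if $a\le k<b$, and $\phi_b\phi_a=0$ otherwise.
\item[(ii)] Let $c<d$. Then $\psi_cH_{ad}=0$ if $a\le k$, and $H_{ac}\psi_d=0$ if $a>k$.
\item[(iii)] $H_{ac}$ commutes with $\phi_b$ unless $b\preceq a$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) If $a\le k<b$, then $P_a$ and $P_b$ commute with $\psi_a^*$ and $\psi_b^*$. If $a<b\le k$, then $P_b\psi_a^*=0$. If $k<a<b$, then $\psi_b^*P_a=0$.

(ii) We use \eqref{eq:basic}. If $a\le k$ and $H_{ad}\ne0$, then $c<d\le a$. So $\psi_c\phi_a=0$, and $\psi_cH_{ad}=\psi_c\phi_a\psi_d-\psi_d\psi_c\phi_a=0$. If $a>k$ and $H_{ac}\neq0$, then $a\le c<d$. So $\phi_a\psi_d=0$, and $H_{ac}\psi_d=\psi_c\phi_a\psi_d-\phi_a\psi_d\psi_c=0$.

(iii) We may assume $c\preceq a$, since otherwise $H_{ac}=0$. If exactly one of $a,b$ lies in $[k]$, then $\phi_b$ anticommutes with both $\phi_a$ and $\psi_c$. Otherwise $a\prec b$, and $H_{aa}=P_a$ commutes with $\phi_b$. For $c\prec a\prec b$, the operator $H_{ac}$ deletes one of $a,c$ and inserts the other. Hence $H_{ac}P_b=P_bH_{ac}=0$, and both products with $\phi_b$ vanish.
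\end{proof}

\begin{Prop}\label{prop:four}
Let $a<b$ and $c<d$, and put
\begin{align*}
\mathsf A&=L_{bd}(\tau_2)L_{ac}(\tau_1),&\mathsf B&=L_{ad}(\tau_2)L_{bc}(\tau_1),\\
\mathsf C&=L_{bc}(\tau_2)L_{ad}(\tau_1),&\mathsf D&=L_{ac}(\tau_2)L_{bd}(\tau_1).
\end{align*}
Then, with $\partial_1$ acting on matrix entries,
\[
\mathsf C=\tau_1\,\partial_1\mathsf D,\qquad \mathsf A+\mathsf C=\partial_1\bigl(\tau_1(\mathsf B+\mathsf D)\bigr).
\]
\end{Prop}

\begin{proof}
For any labels $p,r$, put $K_{pr}=\psi_r\phi_p$ if $p\le k$ and $K_{pr}=0$ if $p>k$. Put $N_{pr}=\phi_p\psi_r+K_{pr}$. Then
\[
L_{pr}(\tau)=zN_{pr}-\tau K_{pr}=z\phi_p\psi_r+(z-\tau)K_{pr}.
\]
Below, (i)--(iii) refer to Lemma \ref{lem:rules}.

\emph{The first identity.} Expanding $\mathsf D$ gives $\partial_1\mathsf D=z(K_{ac}\phi_b\psi_d-\phi_a\psi_cK_{bd})$. Let $\Theta=\phi_b\psi_c\phi_a\psi_d$. We show that $\mathsf C=z\tau_1\Theta$ and $\partial_1\mathsf D=z\Theta$.

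If $k<a<b$, then $\Theta=\phi_bH_{ac}\psi_d=0$ by (i) and (ii). So $\mathsf C=z^2\Theta=0$, and also $\partial_1\mathsf D=0$.

If $a\le k<b$, then $\mathsf C=z\phi_b\psi_cL_{ad}(\tau_1)=z\tau_1\Theta$ by \eqref{eq:L} and (ii). Using (i), (iii) and (ii) in turn,
\[
\partial_1\mathsf D=z\psi_c\phi_a\phi_b\psi_d=z\Theta-zH_{bc}\phi_a\psi_d=z\Theta-z\phi_aH_{bc}\psi_d=z\Theta.
\]

If $a<b\le k$, then $K_{bc}\phi_a=0$ and $K_{bc}\psi_d\phi_a=\psi_cH_{bd}\phi_a=0$ by (i) and (ii). So $K_{bc}L_{ad}(\tau_1)=0$, and again $\mathsf C=z\phi_b\psi_cL_{ad}(\tau_1)=z\tau_1\Theta$. Using (ii), (iii) and (i),
\[
\partial_1\mathsf D=z(H_{ac}\phi_b\psi_d-\phi_a\psi_cH_{bd})=z\phi_bH_{ac}\psi_d=z\Theta.
\]

\emph{The second identity.} Let $x,x'$ be commuting variables and put $\psi=x\psi_c+x'\psi_d$, so that $\psi^2=0$. Write $L_p=xL_{pc}+x'L_{pd}$, and define $H_p$, $K_p$, $N_p$ in the same way. The desired identity is the coefficient of $xx'$ in
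\[
L_b(\tau_2)L_a(\tau_1)=\partial_1\bigl(\tau_1L_a(\tau_2)L_b(\tau_1)\bigr).
\]
When expanded, this equation reads
\begin{multline}\label{eq:expanded}
z^2N_bN_a-z\tau_1N_bK_a-z\tau_2K_bN_a+\tau_1\tau_2K_bK_a\\
=z^2N_aN_b-z(\tau_1+\tau_2)N_aK_b+\tau_1\tau_2K_aK_b.
\end{multline}

If $a\le k$, then $N_a=H_a=\phi_a\psi+\psi\phi_a$ commutes with $\psi$ because $\psi^2=0$, and with $\phi_b$ by (iii). So it commutes with $N_b$ and $K_b$. Also $\psi K_a=\psi K_b=0$, and $K_b\phi_a=0$ by (i). Hence
\[
K_aK_b=N_aK_b=K_bN_a=K_bK_a=N_bK_a,
\]
and \eqref{eq:expanded} follows.

If $a>k$, then $K_a=K_b=0$, and $N_aN_b=\phi_aH_b\psi=H_b\phi_a\psi=N_bN_a$ by (iii) and (i). So \eqref{eq:expanded} holds in this case too.
\end{proof}

\subsection{Recursions for the weights}
Put $\mathbf F_u=\sum_wF^q_{u,w}\calO_w$.

\begin{Prop}\label{prop:rec}
If $s_iu>u$, then $D_i\mathbf F_{s_iu}=\mathbf F_u$. For every $u$, we have $\mathcal S(\mathbf F_u)=Q_{u^{-1}(n)}\mathbf F_{\eta u}$.
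\end{Prop}

\begin{proof}
Let $s_iu>u$ and $s_iw>w$, and put
\[
a=u^{-1}(i)<b=u^{-1}(i+1),\qquad c=w^{-1}(i)<d=w^{-1}(i+1).
\]
The traces \eqref{eq:trace} for $(u,w)$, $(s_iu,w)$, $(u,s_iw)$ and $(s_iu,s_iw)$ differ only in the two factors that involve $\tau_i$ and $\tau_{i+1}$. The products of these two factors are $\mathsf A$, $\mathsf B$, $\mathsf C$ and $\mathsf D$ respectively, with $(\tau_i,\tau_{i+1})$ in place of $(\tau_1,\tau_2)$. After cancelling $z^{n-k}$, Proposition \ref{prop:four} gives
\[
F^q_{u,s_iw}=\tau_i\,\partial_iF^q_{s_iu,s_iw},\qquad
F^q_{u,w}+F^q_{u,s_iw}=\partial_i\bigl(\tau_i(F^q_{s_iu,w}+F^q_{s_iu,s_iw})\bigr).
\]
By Lemma \ref{lem:coords}, this is the first assertion.

The diagram $\mathcal D_k(\eta u,\eta w)$ is $\mathcal D_k(u,w)$ turned by one interval. In the total weight, this replaces $t_j$ by $t_{\eta(j)}$ and $q_{E_n}$ by $q_{E_{n-1}}$. From one wall to the next, the start of path $p$ multiplies $q_E$ by $Q_p$, and its end divides $q_E$ by $Q_p$. Thus $q_{E_n}Q_{w^{-1}(n)}=q_{E_{n-1}}Q_{u^{-1}(n)}$, and so
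\[
\eta(F^q_{u,w})\,Q_{w^{-1}(n)}=Q_{u^{-1}(n)}\,F^q_{\eta u,\eta w}.
\]
Multiply by $\calO_{\eta w}$ and sum over $w$. By Proposition \ref{prop:seidel}, the left side becomes $\mathcal S(\mathbf F_u)$.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\Delta_u=\mathbf F_u-\calO_u\star\lambda_y(\mathcal V_k)$. By \eqref{eq:rec1}, \eqref{eq:rec2} and Proposition \ref{prop:rec},
\begin{equation}\label{eq:delta}
\Delta_u=D_i\Delta_{s_iu}\quad(s_iu>u),\qquad\qquad Q_{u^{-1}(n)}\Delta_{\eta u}=\mathcal S(\Delta_u).
\end{equation}

First take $u=\id$. The class $\Delta_{\id}=\mathbf F_{\id}-\lambda_y(\mathcal V_k)$ lies in the image of every $D_i$, so it is fixed by every $w^L$. All the walls of $\mathcal D_k(\id,\id)$ are empty, and therefore
\[
\Delta_{\id}|_{\id}=F^q_{\id,\id}-\prod_{j\le k}(y+t_j)=0.
\]
Hence $\Delta_{\id}|_w=w(\Delta_{\id}|_{\id})=0$ for all $w$, and $\Delta_{\id}=0$.

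For general $u$, write the word $u^{-1}(1),\dots,u^{-1}(n)$ around a circle. By the second relation in \eqref{eq:delta}, the vanishing of $\Delta_u$ depends only on this circular word. By the first, the vanishing is preserved when two consecutive letters $b,a$ with $b>a$ are replaced by $a,b$.

Such moves lead from any circular word to any other, by induction on $n$. Indeed, the letter $n$ can be moved forward to any place without changing the circular order of the other letters. So any move on the word with $n$ deleted can be carried out after moving $n$ out of the way, and $n$ can be put in its place at the end. Therefore $\Delta_u=0$ for all $u\in S_n$.
\end{proof}

\end{document}
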